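\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\DeclareMathOperator{\Deg}{Deg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{One-step proofs for discrete Ricci curvature bounds\\ with exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs whose Bakry--\'Emery curvature is bounded below only outside an exception set, M\"unch proved a gradient estimate and, in positive curvature, a bound on the distance to that set. His proofs rest on a differential calculus for a non-linear, non-smooth semigroup. We give short and independent proofs of both theorems, with the same hypotheses and constants. The gradient estimate follows by summing a Taylor estimate for the ordinary heat semigroup. The distance bound needs no semigroup: it follows from one step of the lazy random walk, applied to an almost extremal function.
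\end{abstract}

\section{Introduction}

Ricci curvature has several counterparts on graphs (see \cite{Sch99,LY10} for Bakry--\'Emery curvature, \cite{Oll09} for Ollivier curvature, and \cite{EM12} for entropic curvature). The Bakry--\'Emery condition $CD(K,\infty)$ is usually exploited through the estimate
\[
\Gamma P_t f\le e^{-2Kt}P_t\Gamma f
\]
for the heat semigroup, see \cite{LL15,HL17}. If $K>0$ and the vertex degree is at most $D$, then integration over all times bounds the diameter by $2D/K$. This sharp bound is due to Liu, Münch and Peyerimhoff \cite{LMP18}; see \cite{FS18} for an earlier bound and \cite[Section~2.2]{Che26} for a recent extension of the argument.

Suppose now that $CD(K,\infty)$ holds only outside a non-empty set $W$ of vertices. The distance to $W$ was first bounded in \cite{LMPR19}, in terms that also involve the curvature on $W$. Münch \cite{Mun18} removed this dependence. Building on \cite{MW17}, he introduced the perpetual cutoff semigroup $P_t^W$, established
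\begin{equation}\label{eq:introGrad}
\Gamma P_t^W f\le e^{-2Kt}P_t\Gamma f,
\end{equation}
and deduced for $K>0$ that
\begin{equation}\label{eq:introDist}
d(\cdot,W)\le \frac{2D}{K}+1,
\end{equation}
see \cite[Theorems~5.1 and~6.1]{Mun18}. We know of no other proof of these results. Most of the work lies in \cite[Theorem~4.1]{Mun18}, which provides the semigroup law for $P_t^W$, its discontinuous generator, and its behavior as $t\to\infty$. The classical arguments are then carried out with Dini derivatives.

We prove \eqref{eq:introGrad} in Theorem~\ref{thm:grad} and \eqref{eq:introDist} in Theorem~\ref{thm:dist} without these ingredients. In both proofs we look at a single short linear step, followed by a single cutoff. For \eqref{eq:introGrad}, the point is that a step of length $h$ satisfies the desired estimate up to a uniform error $O(h^2)$. As in the usual proof of the Lie product formula, the sum of these errors vanishes in the limit, so $P_t^W$ is never differentiated. For \eqref{eq:introDist}, let $R$ be the supremum of $f(x)$ over all $f$ with $\Gamma f\le D/2$ that vanish on $W$ and its neighbors. A step of length $\eps$ lowers $f(x)$ by at most $2D\eps$, while it improves the bound on $\sqrt{\Gamma f}$ by a factor $1-K\eps+O(\eps^2)$. Rescaling gives $KR\le 2D$.

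Several ideas are borrowed. The cutoff and the two elementary observations in Section~\ref{sec:cutoff} come from \cite{Mun18}; we include their proofs. The quantity $R$ is a version of the resistance metric used in \cite{FS18,LMP18}. Weighing the contraction of one step against its displacement is how Ollivier proves his Bonnet--Myers theorem \cite{Oll09}. Testing an extremal function $f$ against a modification of $f+\eps\Delta f$ was done for Ollivier curvature by Hua and Münch \cite[Section~3.1]{HM21}; see also \cite{LM24} and \cite[Appendix~A]{BHM25}.

\section{Setup and notation}

We work in the setting of \cite{Mun18}. A \emph{graph} $G=(V,w,m)$ consists of a countable set $V$, a symmetric weight $w:V^2\to[0,\infty)$ vanishing on the diagonal, and a measure $m:V\to(0,\infty)$. Put $q(x,y):=w(x,y)/m(x)$, and write $x\sim y$ if $q(x,y)>0$. Throughout, $G$ is connected and locally finite, and
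\[
\Deg(x):=\sum_y q(x,y)\le D<\infty\qquad\text{for all }x\in V.
\]
The combinatorial distance is denoted by $d$. For $f,g\in\R^V$, let
\begin{align*}
\Delta f(x)&:=\sum_y q(x,y)\bigl(f(y)-f(x)\bigr),\\
\Gamma(f,g)(x)&:=\frac12\sum_y q(x,y)\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr),
\end{align*}
and $\Gamma f:=\Gamma(f,f)$. For $K\in\R$, the condition $CD(K,\infty)$ of \cite{BE85} holds at $x$ if
\[
\Gamma_2 f(x):=\tfrac12\Delta\Gamma f(x)-\Gamma(f,\Delta f)(x)\ge K\,\Gamma f(x)\qquad\text{for all }f\in\R^V.
\]
We write $\vee$ for the pointwise maximum. Of the following inequalities, the first is Cauchy--Schwarz, and the other two are read off from the formula for $\Gamma$:
\begin{align}
(\Delta f)^2&\le 2D\,\Gamma f,\label{eq:CS}\\
\Gamma f&\le DL^2/2&&\text{if }|f(y)-f(x)|\le L\text{ for all }x\sim y,\label{eq:Lip}\\
\Gamma(f\vee c)&\le\Gamma f&&\text{for }c\in\R.\label{eq:trunc}
\end{align}
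On the space $\ell_\infty(V)$ of bounded functions, the linear map $\Delta$ and the bilinear map $\Gamma$ have norm at most $2D$. The heat semigroup $P_t:=e^{t\Delta}=e^{-tD}e^{t(\Delta+D)}$ fixes constants, and it preserves order because $\Delta+D$ does. In particular, $\|P_tf\|_\infty\le\|f\|_\infty$.

\section{Gamma calculus and cutoff}\label{sec:cutoff}

Fix $\emptyset\ne W\subset V$ and put $\cl(W):=\{x\in V:d(x,W)\le1\}$. The first lemma corresponds to \cite[Theorem~4.1(vii)]{Mun18}.

\begin{lemma}\label{lem:CD}
Suppose $CD(K,\infty)$ holds on $V\setminus W$. If $f\in\R^V$ is constant on $\cl(W)$, then
\[
2\Gamma(f,\Delta f)\le(\Delta-2K)\Gamma f\qquad\text{on all of }V.
\]
\end{lemma}

\begin{proof}
Outside $W$, this is the hypothesis. At $x\in W$, we have $\Gamma(f,\Delta f)(x)=\Gamma f(x)=0$. As $\Gamma f\ge0$ everywhere, it follows that $\Delta\Gamma f(x)\ge0$.
\end{proof}

The rest of this section is needed only for the gradient estimate. Let $\ell_\infty^W(V)$ be the set of bounded functions $f$ with $f=\inf_V f$ on $\cl(W)$. Define maps from $\ell_\infty(V)$ to $\ell_\infty^W(V)$ by
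\[
S^Wf:=f\vee\sup_{\cl(W)}f\qquad\text{and}\qquad Q_h^W:=S^WP_h.
\]
Both preserve order and do not increase $\|\cdot\|_\infty$. Let $t>0$. For a partition $T$ of $[0,t]$ into consecutive intervals of lengths $t_1,\dots,t_n>0$, put $|T|:=\max_i t_i$ and $Q_T^W:=Q_{t_1}^W\cdots Q_{t_n}^W$. The \emph{perpetual cutoff semigroup} of \cite{Mun18} is the pointwise supremum
\[
P_t^Wf:=\sup_T Q_T^Wf,\qquad f\in\ell_\infty^W(V),
\]
over all such partitions, with $P_0^Wf:=f$.

\begin{lemma}\label{lem:fine}
Let $f\in\ell_\infty^W(V)$, let $t>0$, and let $F\subset V$ be finite. Then there are partitions $T_k$ of $[0,t]$ with $|T_k|\to0$ and $Q_{T_k}^Wf\to P_t^Wf$ on $F$.
\end{lemma}

\begin{proof}
Since $S^Wg\ge g$ for all bounded $g$, we have
\[
Q_{a+b}^Wg=S^WP_aP_bg\le S^WP_aS^WP_bg=Q_a^WQ_b^Wg.
\]
As all maps involved preserve order, refining $T$ can only increase $Q_T^Wf$. For each $y\in F$, choose a partition which realizes $P_t^Wf(y)$ up to $1/k$. Let $T_k$ be a common refinement of these with $|T_k|\le1/k$.
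\end{proof}

\section{Gradient estimates}

\begin{theorem}[{\cite[Theorem~5.1]{Mun18}}]\label{thm:grad}
Let $K\in\R$ and $\emptyset\ne W\subset V$, and suppose $CD(K,\infty)$ holds on $V\setminus W$. Then for all $f\in\ell_\infty^W(V)$ and $t\ge0$,
\[
\Gamma P_t^Wf\le e^{-2Kt}P_t\Gamma f.
\]
\end{theorem}

\begin{proof}
Fix $f$ and $t>0$. For $g\in\ell_\infty^W(V)$ with $\|g\|_\infty\le\|f\|_\infty$ and $0\le h\le t$, put
\[
\Phi(h):=\Gamma P_hg-e^{-2Kh}P_h\Gamma g.
\]
Then $\Phi(0)=0$, and $\Phi'(0)=2\Gamma(g,\Delta g)-(\Delta-2K)\Gamma g\le0$ by Lemma~\ref{lem:CD}. Since $\Delta$ and $\Gamma$ are bounded on $\ell_\infty(V)$,
\[
\Phi''(h)=2\Gamma(\Delta P_hg)+2\Gamma(P_hg,\Delta^2P_hg)-e^{-2Kh}(\Delta-2K)^2P_h\Gamma g\le 2C
\]
with a constant $C\ge0$ depending only on $D$, $K$, $t$ and $\|f\|_\infty$. Thus, \eqref{eq:trunc} and Taylor's theorem give
\begin{equation}\label{eq:step}
\Gamma Q_h^Wg\le\Gamma P_hg\le e^{-2Kh}P_h\Gamma g+Ch^2.
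\end{equation}
The function $Q_h^Wg$ satisfies the same assumptions as $g$, so we can iterate \eqref{eq:step} along any partition $T$ of $[0,t]$. As the heat semigroup preserves order and constants, we obtain
\[
\Gamma Q_T^Wf\le e^{-2Kt}P_t\Gamma f+Ce^{2|K|t}\sum_i t_i^2\le e^{-2Kt}P_t\Gamma f+Ce^{2|K|t}\,t\,|T|.
\]
Now let $x\in V$, and let $F$ consist of $x$ and its finitely many neighbors. For the partitions of Lemma~\ref{lem:fine}, we have $|T_k|\to0$ and $\Gamma Q_{T_k}^Wf(x)\to\Gamma P_t^Wf(x)$. This proves the estimate at $x$.
\end{proof}

\section{Distance bounds}

The next proof uses only \eqref{eq:CS}--\eqref{eq:trunc} and Lemma~\ref{lem:CD}.

\begin{theorem}[{\cite[Theorem~6.1]{Mun18}}]\label{thm:dist}
Let $K>0$ and $\emptyset\ne W\subset V$, and suppose $CD(K,\infty)$ holds on $V\setminus W$. Then
\[
d(\cdot,W)\le\frac{2D}{K}+1.
\]
\end{theorem}

\begin{proof}
Fix $x\in V$ and put
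\[
\mathcal F:=\{f\in\R^V: f=0\text{ on }\cl(W),\ \Gamma f\le D/2\text{ on }V\},\qquad R:=\sup_{f\in\mathcal F}f(x).
\]
By \eqref{eq:Lip}, we have $d(\cdot,\cl(W))\in\mathcal F$, so $d(x,W)\le R+1$. Moreover $R<\infty$, since some path joins $x$ to $W$, and every $f\in\mathcal F$ changes by at most $\sqrt{D/q(y,z)}$ along an edge $y\sim z$. It remains to show $KR\le2D$.

Let $f\in\mathcal F$ and $0<\eps\le1/(D+2K)$, and consider
\[
g:=(f+\eps\Delta f-\eps D)\vee0.
\]
By \eqref{eq:CS}, we have $|\Delta f|\le D$. Hence $g=0$ on $\cl(W)$ and $g\ge f-2\eps D$, and \eqref{eq:Lip} gives $\Gamma\Delta f\le2D^3$. By \eqref{eq:trunc} and Lemma~\ref{lem:CD},
\begin{align*}
\Gamma g&\le\Gamma f+2\eps\Gamma(f,\Delta f)+\eps^2\Gamma\Delta f\\
&\le(1-2K\eps+\eps\Delta)\Gamma f+2D^3\eps^2\\
&\le(1-2K\eps+4D^2\eps^2)\,D/2.
\end{align*}
The last step holds because, by the choice of $\eps$, the matrix $1-2K\eps+\eps\Delta$ has non-negative entries, and its rows sum to $1-2K\eps$. With $\lambda:=1-K\eps+2D^2\eps^2>0$, the last bracket equals $2\lambda-1\le\lambda^2$. Thus $g/\lambda\in\mathcal F$, and therefore
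\[
f(x)-2\eps D\le g(x)\le\lambda R.
\]
Taking the supremum over $f\in\mathcal F$ gives $(1-\lambda)R\le2\eps D$, that is, $(K-2D^2\eps)R\le2D$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\section{Discussion and outlook}

The proof of Theorem~\ref{thm:dist} also applies when there is no exception set. If $CD(K,\infty)$ holds everywhere, then the inequality of Lemma~\ref{lem:CD} holds for every $f$, and $\cl(W)$ can be replaced by a single vertex $y$ in the definition of $\mathcal F$. The result is $d(x,y)\le R\le2D/K$. This is the diameter bound of \cite[Corollary~2.2]{LMP18}, now obtained without the heat semigroup. Hypercubes attain it, so nothing is lost in the constant by taking only one step.

The generator and the long-time behavior of $P_t^W$, studied in \cite[Theorem~4.1]{Mun18}, are of independent interest, and we neither use nor reprove those statements. It is asked in \cite[Section~7]{Mun18} whether the two theorems have versions with a finite dimension term. We have not pursued this, and it would be interesting to know how far a one-step argument reaches there.

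\end{document}
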